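\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\MM}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DIM}{\mathrm{dim}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\parent}{par}

\begin{document}

\title{Optimal Space--Time Tradeoffs for Proximity Searching\\ in Doubling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal tradeoff between storage and query time for $(1+\eps)$-approximate nearest-neighbor searching among $n$ sites in a space of doubling dimension $\DIM$, when auxiliary points of the space may be stored. Let $2\le\gamma\le1/\eps$ and $t=(1/(\eps\gamma))^{\DIM}\le n$, and ignore factors of $2^{O(\DIM)}$. Arya, Mount, Vigneron, and Xia recently obtained query time $\log(n\gamma)+t$ from an approximate Voronoi diagram with $n\gamma^{\DIM}\log(1/\eps)$ cells and as much storage. We obtain the same query time with $(n/t)\gamma^{\DIM}\log\gamma$ cells and with $n+n\gamma^{\DIM}\log\gamma/\min\{t,w\}$ words of $w$ bits. Given a doubling oracle, the expected preprocessing time is $n((1/\eps)^{\DIM}+\log n)\log\gamma$.

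We prove matching lower bounds on the number of cells, the storage, and the preprocessing time throughout the tradeoff range. The last two hold for arbitrary randomized data structures. In particular, preprocessing time cannot stay close to storage across the range, which answers a question of Arya et al.\ in the negative.
\end{abstract}

\section{Introduction}\label{sec:intro}

In nearest-neighbor searching, a set $S$ of $n$ \emph{sites} in a metric space $(\MM,d)$ is preprocessed so that a site close to any query point $q\in\MM$ can be found quickly. A site $p$ is a \emph{$(1+\eps)$-approximate nearest neighbor} (ANN) of $q$ if $d(q,p)\le(1+\eps)d(q,S)$. The complexity of the problem is governed by the \emph{doubling dimension} $\DIM$ of $\MM$, the least value for which $2^{\DIM}$ balls of radius $r/2$ always suffice to cover a ball of radius $r$.

In the \emph{black-box model}~\cite{KrL04}, only distances among the sites and the query are available. Storage $2^{O(\DIM)}n$ then suffices for query time $2^{O(\DIM)}\log n+(1/\eps)^{O(\DIM)}$ \cite{HaM06,CoG06}, and no amount of storage removes the polynomial dependence on $1/\eps$~\cite{HaM06}. In Euclidean space, by contrast, storage can be exchanged for query time by means of \emph{approximate Voronoi diagrams}~\cite{Har01,AMM02,AMM09}. An $\eps$-AVD is a searchable cover of the space by simple \emph{cells}. Each cell has a set of sites, its \emph{representatives}, that includes an ANN of each of its points.

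Arya, Mount, Vigneron, and Xia~\cite{AMVX26} carried this exchange over to doubling spaces. Their \emph{weakly explicit model} lets the data structure store arbitrary points of $\MM$. Preprocessing obtains such points from a \emph{doubling oracle}, which covers a given ball by $2^{O(\DIM)}$ balls of half the radius. Their tradeoff has a parameter $2\le\gamma\le1/\eps$. Throughout, we write
\[
   t~:=~\left(\frac1{\eps\gamma}\right)^{\DIM}.
\]
Up to factors of $2^{O(\DIM)}$, their AVD has $n\gamma^{\DIM}\log(1/\eps)$ cells and as much storage, $t$ representatives per cell, query time $\log(n\gamma)+t$, and expected preprocessing time $n(1/\eps)^{\DIM}\log(1/\eps)\log(n/\eps)$. They give no lower bound for this model, and they ask whether preprocessing can be made nearly linear in the storage for all $\gamma$.

In this paper we improve their bounds on cells, storage, and preprocessing, and we show that the new bounds are optimal. As in~\cite{AMVX26}, each cell is a ball, the difference of two concentric balls, or the complement of a ball. Storage is measured in words of $w\ge\log(n/\eps)$ bits (see Section~\ref{sec:prelim}).

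\begin{theorem}\label{thm:upper}
Let $S$ be a set of $n\ge2$ sites in a metric space of doubling dimension $\DIM$, let $0<\eps\le1/2$ and $2\le\gamma\le1/\eps$, and suppose that $t\le n$. In the weakly explicit model, $S$ has an $\eps$-AVD with $2^{O(\DIM)}(n/t)\gamma^{\DIM}\log\gamma$ cells and $2^{O(\DIM)}t$ representatives per cell, with
\[
 \text{Storage: } 2^{O(\DIM)}\left(n+\frac{n\gamma^{\DIM}\log\gamma}{\min\{t,w\}}\right)
 \qquad\text{and}\qquad
 \text{Query time: } 2^{O(\DIM)}\bigl(\log(n\gamma)+t\bigr).
\]
Given a doubling oracle, a Las Vegas algorithm constructs it in expected time
\[
   2^{O(\DIM)}\,n\left((1/\eps)^{\DIM}+\log n\right)\log\gamma .
\]
Queries are deterministic and do not use the oracle.
\end{theorem}

If $t>n$, scanning $S$ meets the query bound with linear storage. To illustrate the theorem, fix $\DIM$. The number of cells is smaller than in~\cite{AMVX26} by a factor of at least $\Omega(t)$, which is polynomial in $1/\eps$ over most of the range. Since $\log(n/\eps)\le\log(n\gamma)+t$, we may decrease $\gamma$ until $t\ge\log(n/\eps)$ or $\gamma=2$ without changing the query bound. Thus every query bound of~\cite{AMVX26} is attained with storage
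\[
   O\left(n+\frac{n\gamma^{\DIM}\log\gamma}{\log(n/\eps)}\right)
   \qquad\text{in place of}\qquad O\bigl(n\gamma^{\DIM}\log(1/\eps)\bigr).
\]
At one extreme, query time $O(\log(n/\eps))$ needs only $O\bigl(n+n(1/\eps)^{\DIM}\log(1/\eps)/\log^2(n/\eps)\bigr)$ storage. At the other, with $w=\log(n/\eps)$, linear storage gives query time $O\bigl(w+(1/\eps)^{\DIM}(\log w)/w\bigr)$.

Our lower bounds charge a query only for its distance evaluations. They allow randomization, and require only that each query be answered correctly with probability $2/3$. Note that $2^{\DIM}$ is always an integer.

\begin{theorem}\label{thm:lower}
Let $2^{\DIM}\ge2$ be an integer, let $2^{18}\le\gamma\le1/\eps$, and suppose that $t\le2^{-18\cdot\DIM}n$. There is a family of finite metric spaces of doubling dimension $\DIM$, each with $n$ sites and a doubling oracle, for which the following hold in the worst case.
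\begin{enumerate}[label=$(\roman*)$]
\item Any ANN data structure that makes at most $t$ distance evaluations per query occupies at least $2^{-O(\DIM)}\bigl(n+n\gamma^{\DIM}\log\gamma/\min\{t,w\}\bigr)$ words.
\item Regardless of its size, any such structure needs $2^{-O(\DIM)}n(1/\eps)^{\DIM}\log\gamma$ expected distance evaluations in preprocessing.
\item Any $\eps$-AVD with at most $t$ representatives per cell, even without a search structure, has at least $2^{-O(\DIM)}(n/t)\gamma^{\DIM}\log\gamma$ cells. Its representative sets have total size at least $2^{-O(\DIM)}n\gamma^{\DIM}\log\gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:query}
For all $n\ge2$ and $0<\eps\le1/2$, regardless of storage, ANN queries require $\Omega(\min\{n,\log(n/\eps)\})$ distance evaluations in the worst case, already in doubling dimension $1$.
\end{theorem}

Up to factors of $2^{O(\DIM)}$, query times below $\min\{n,\log(n/\eps)\}$ are therefore impossible, and linear storage suffices once the query time also reaches $\min\{n,(1/\eps)^{\DIM}\}$. The following settles the range in between.

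\begin{corollary}\label{cor:tight}
There is an absolute constant $c$ such that, whenever
\[
  2^{c\cdot\DIM}\log(n/\eps)~\le~t~\le~2^{-c\cdot\DIM}\min\{n,(1/\eps)^{\DIM}\},
\]
the optimal storage and preprocessing time for query time $t$ are, up to factors of $2^{O(\DIM)}$,
\[
   n+\frac{n}{\eps^{\DIM}\,t\,\min\{t,w\}}\log\frac1{\eps^{\DIM}t}
   \qquad\text{and}\qquad
   \frac n{\eps^{\DIM}}\log\frac1{\eps^{\DIM}t},
\]
respectively. A single data structure attains both.
\end{corollary}

\begin{proof}
Let $\gamma$ correspond to $t$, so that $\log(1/(\eps^{\DIM}t))=\DIM\cdot\log\gamma$. For $c\ge18$, Theorem~\ref{thm:lower} gives the lower bounds. For the upper bounds, apply Theorem~\ref{thm:upper} with parameter $2^c\gamma$. The query time is $2^{O(\DIM)}2^{-c\cdot\DIM}t$, which is at most $t$ for large $c$. Also, $\log n\le t\le(1/\eps)^{\DIM}$.
\end{proof}

Theorem~\ref{thm:lower}(ii) answers the question of~\cite{AMVX26} in the negative. For fixed $\DIM$, $\gamma=\eps^{-1/2}$, and $n=\Theta(\eps^{-\DIM})$, their storage is $O(n^{3/2}\log n)$, but any structure with their query time needs $\Omega(n^2\log n)$ preprocessing. Part~(iii) with $t=1$ shows that their single-representative AVD has the optimal number of cells.

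Among other related work, Har-Peled and Kumar~\cite{HaK13} used auxiliary points to obtain logarithmic query time with $n(1/\eps)^{O(\DIM)}$ storage. Giliberti et al.~\cite{GHSV26} gave graph-based structures whose bounds are independent of the spread. Lu and Tao~\cite{LuT25} proved size lower bounds that are specific to proximity graphs. We know of no earlier storage or preprocessing lower bound for general data structures in the weakly explicit model.

\subsection{Overview of Techniques}

We order the sites along the leaves of a net-tree, take every $t$th site as a \emph{landmark}, and build the cells around the landmarks only. Sites that are near a cell but away from the landmarks fall in a few short intervals of the order, so all of them can be representatives. The other sites are relatively far from the cell, and we handle them with the candidates and helpers of~\cite{AMVX26}. Building the subdivision on a subset of the sites, which also turns $\log(1/\eps)$ into $\log\gamma$, goes back to the Euclidean construction of Arya, Malamatos, and Mount~\cite{AMM02}. Har-Peled and Kumar~\cite{HaK14} use a related reduction. We then show that an average representative can be stored in $2^{O(\DIM)}$ bits, because nearby cells draw their representatives from a short common pool.

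The lower bounds use one family of perturbed ultrametrics, in which each of many query points has a hidden site that is slightly closer than the rest. Hiding one closer site is the black-box argument of Har-Peled and Mendel~\cite{HaM06}. La et al.~\cite{La25} used complete $2^{\DIM}$-ary ultrametrics to obtain the exact exponent $\DIM$ for spanners. H\"ockendorff et al.~\cite{HHSY26} gained a logarithmic factor for spanning trees by reusing one cluster at many scales, as we do. Our bound on the number of bits is an encoding argument of a familiar type~\cite{GaM07,DTT10}.

Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:avd} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:query}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for the closed ball, and $\log$ is to base $2$. Hidden constants are absolute, and $\DIM\ge1$. We use the standard \emph{packing bound}: for $\rho\le r$, a subset of a ball of radius $r$ with pairwise distances at least $\rho$ has at most $(4r/\rho)^{\DIM}$ points.

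A word holds one point of $\MM$ or one number of $O(w)$ bits, where $w\ge\log(n/\eps)$. As in~\cite{HaM06}, distances are assumed to fit in a word, and rounding is ignored. Our results also cover idealized numbers of unbounded precision, by taking $w=\infty$. Distance evaluations, arithmetic, floors, logarithms, and exponentiation take constant time, and an oracle call takes $2^{O(\DIM)}$ time. Points are opaque. A query can evaluate distances among the query point and the stored points, and it returns the index of a site. Storage includes the sites. As in~\cite{AMVX26}, the same algorithms must work for every space of the given dimension.

\subsection{Net-Trees}

Let $\tau=11$, and let $X\subseteq\MM$ have $m\ge2$ points. A \emph{net-tree} $T_X$ is a rooted tree with leaf set $X$ in which each internal node has at least two children. A node $u$ has a \emph{cluster} $X_u$, the set of leaves below it, and a \emph{center} $\rep(u)\in X_u$. An internal node shares its center with one of its children. Each node also has a level $\ell(u)$. Levels are $-\infty$ at leaves and integers elsewhere, and they increase strictly toward the root, whose virtual parent has level $+\infty$. Finally,
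\[
  X\cap B\Bigl(\rep(u),\tfrac{\tau-5}{2(\tau-1)}\tau^{\ell(\parent(u))-1}\Bigr)
  ~\subseteq~X_u~\subseteq~B\Bigl(\rep(u),\tfrac{2\tau}{\tau-1}\tau^{\ell(u)}\Bigr).
\]
A net-tree can be built in $2^{O(\DIM)}m\log m$ expected time~\cite[Definition~2.1, Theorem~3.1]{HaM06}.

For an integer $k$, the \emph{cut} $\VV_k(X)$ consists of the nodes with $\ell(u)<k\le\ell(\parent(u))$. Its clusters partition $X$, and the partition is finer for smaller $k$. For $u\in\VV_k(X)$, we have
\begin{equation}\label{eq:cut}
   X\cap B(\rep(u),\tau^k/40)~\subseteq~X_u~\subseteq~B(\rep(u),\tau^k/5).
\end{equation}
Hence the set $N_k(X)$ of centers of $\VV_k(X)$ has pairwise distances greater than $\tau^k/40$. Also, $N_{k+1}(X)\subseteq N_k(X)$. For $u\in\VV_k(X)$ and $j\le k$, a traversal from $u$ lists $X_u\cap N_j(X)$ in time linear in its size.

\subsection{Finite-Metric Tools}

We use three known operations. The first is from~\cite[Theorem~4.4]{HaM06}, and the others are from~\cite[Lemmas~2.2 and~2.5]{AMVX26}.

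\begin{lemma}\label{lem:tools}
With $2^{O(\DIM)}m$ storage and $2^{O(\DIM)}m\log m$ expected preprocessing time, the following operations on $X$ can be supported.
\begin{enumerate}[label=$(\roman*)$]
\item Given $q\in\MM$, find $x\in X$ with $d(q,x)\le2d(q,X)$ in $2^{O(\DIM)}\log m$ time.
\item Given $x\in X$ and $k$, find the node of $\VV_k(X)$ whose cluster contains $x$ in $O(\log m)$ time.
\item Given $y\in X$ and $0<\eta\le R$, find a set $C\subseteq X\cap B(y,O(R))$ with pairwise distances $\Omega(\eta)$ such that every point of $X\cap B(y,R)$ is within $\eta$ of $C$. The time is $O(\log m+|C|)+2^{O(\DIM)}$.
\end{enumerate}
\end{lemma}

For a site $y$ and $\tau^k\le R\le2000\tau^k$, define
\[
   \UU(y,k,R)~:=~\{v\in\VV_k(S): d(y,\rep(v))\le R\}.
\]
By packing, this set has $2^{O(\DIM)}$ nodes. By Eq.~\eqref{eq:cut}, the union of their clusters contains $S\cap B(y,R-\tau^k/5)$ and lies in $B(y,R+\tau^k/5)$. The set can be found in $2^{O(\DIM)}\log n$ time. Indeed, operation~(iii) with $\eta=\tau^k/40$ returns $2^{O(\DIM)}$ sites, including one from each desired cluster, and operation~(ii) identifies their nodes.

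\subsection{Hierarchical Ball Covers}

The next lemma is a version of~\cite[Lemma~2.6]{AMVX26} with a logarithmic factor removed from the running time. We remove it by keeping neighbor lists, as in~\cite{HaM06}.

\begin{lemma}\label{lem:cover}
For $y\in\MM$ and $0<\rho\le R$, there is a directed acyclic graph of balls with root $B(y,R)$ and size $2^{O(\DIM)}(R/\rho)^{\DIM}$ with the following properties. Each internal ball is covered by its $2^{O(\DIM)}$ children, which have half its radius. All centers lie in $B(y,5R/2)$, and all leaves have radius in $(\rho/2,\rho]$. Given a doubling oracle, the graph can be built in $2^{O(\DIM)}(R/\rho)^{\DIM}$ time.
\end{lemma}

\begin{proof}
Let $r_j=R/2^j$. Level $j$ consists of balls of radius $r_j$, whose centers form a set $Z_j$ with pairwise distances at least $r_j/2$. Each $z\in Z_j$ keeps a list of the $2^{O(\DIM)}$ points of $Z_j$ within distance $5r_j$. We start with $Z_0=\{y\}$ and stop when $r_j\le\rho$.

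For each $z\in Z_j$, cover $B(z,r_j)$ by $2^{O(\DIM)}$ balls of radius $r_j/4$, using the oracle or the definition of $\DIM$. Centers farther than $5r_j/4$ from $z$ are not needed. Call the others the \emph{proposals} of $z$. Process all proposals one by one. A proposal within $r_j/4$ of an accepted proposal is assigned to it. Any other proposal is accepted and assigned to itself. The accepted proposals form $Z_{j+1}$, and the children of $z$ are the points to which its proposals were assigned. Their balls cover $B(z,r_j)$.

Two proposals within $5r_{j+1}$ of each other come from centers within $5r_j$ of each other. So the lists allow each acceptance test and each new list to be computed in $2^{O(\DIM)}$ time. All centers are within $\sum_j5r_j/4=5R/2$ of $y$. Packing gives $|Z_j|\le2^{O(\DIM)}2^{j\cdot\DIM}$, and summing over $j$ completes the proof.
\end{proof}

\section{Approximate Voronoi Diagrams}\label{sec:avd}

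We now prove Theorem~\ref{thm:upper}. Write $N_k=N_k(S)$, and set
\[
   L:=\ceil{\log_\tau(1/\eps)},\qquad g:=\ceil{\log_\tau\gamma},\qquad h:=L-g .
\]
Then $1\le g=O(\log\gamma)$ and $h\ge0$. Moreover,
\begin{equation}\label{eq:param}
   \tau^{-L}\le\eps\qquad\text{and}\qquad\tau^{h\cdot\DIM}\le2^{O(\DIM)}t .
\end{equation}

\subsection{Landmarks and Active Pairs}

Order the sites as the leaves of $T_S$ from left to right, so that every cluster is an interval. The set $P$ of \emph{landmarks} consists of the first site, every $\ceil t$th site after it, and the last site. Thus $2\le|P|\le3n/t$, and an interval without landmarks has at most $t$ sites.

Build a second net-tree $T_P$. For each of its nodes $u$, put
\[
    k_u^-:=\ell(u)+g+3\qquad\text{and}\qquad k_u^+:=\ell(\parent(u))-3 .
\]
A pair $(u,k)$ with $u\in\VV_k(P)$ is \emph{passive} if $k_u^-\le k\le k_u^+$, and \emph{active} otherwise. Each node is in at most $g+5$ active pairs, so the number of active pairs is
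\begin{equation}\label{eq:active}
    G~=~O(ng/t).
\end{equation}
All the passive pairs of a node will share one cell. Each active pair will receive $2^{O(\DIM)}\gamma^{\DIM}$ cells. This gives the number of cells stated in the theorem.

\subsection{Doughnut Cells}

Let $u$ be a node of $T_P$ with $k_u^-\le k_u^+$, and let $y=\rep(u)$. Its cell is
\[
    W_u~:=~B\bigl(y,2\tau^{k_u^+}\bigr)\setminus B\bigl(y,\tau^{k_u^--1}/2\bigr).
\]
If $u$ is a leaf, the inner ball is omitted. If $u$ is the root, the outer ball is replaced by $\MM$.

\begin{lemma}\label{lem:doughnut}
The cell $W_u$ has a set of $2^{O(\DIM)}t$ representatives, which can be found in $2^{O(\DIM)}(t+\log n)$ time.
\end{lemma}

\begin{proof}
Let $X^+$ be the union of the clusters of $\UU(y,k_u^+,5\tau^{k_u^+})$, or $X^+=S$ if $u$ is the root. A nearest site $p$ of a point $q\in W_u$ satisfies $d(y,p)\le2d(y,q)$, because $y$ is a site. Hence $p\in X^+$. For a nonroot $u$, the set $X^+$ lies within $6\tau^{k_u^+}<\tau^{\ell(\parent(u))}/40$ of $y$. By Eq.~\eqref{eq:cut} for $T_P$, we have $P\cap X^+\subseteq P_u$, and this is trivial for the root.

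If $u$ is a leaf, then $X^+\setminus\{y\}$ is a union of $2^{O(\DIM)}$ intervals without landmarks, and we take all of $X^+$.

Otherwise, let $i=\ell(u)+1$, and let $X^-$ be the union of the clusters of $\UU(y,i,\tau^i)$. Since $P_u\subseteq B(y,\tau^i/5)$, we have $P_u\subseteq X^-\subseteq B(y,6\tau^i/5)$. Take as representatives
\[
    (X^+\setminus X^-)~\cup~(X^-\cap N_{i-h}).
\]
The first set is a union of $2^{O(\DIM)}$ intervals without landmarks. The second has $2^{O(\DIM)}t$ sites, by packing and Eq.~\eqref{eq:param}. Both can be listed in the stated time.

If $p\notin X^-$, then $p$ is itself a representative. If $p\in X^-$, then
\[
    d(q,p)~>~\tau^{i+g+1}/2-6\tau^i/5~\ge~\tau^{i+g}.
\]
The center of the cluster of $\VV_{i-h}(S)$ containing $p$ is a representative. Its distance from $p$ is at most $\tau^{i-h}=\tau^{i+g-L}\le\eps\,d(q,p)$, so it is an ANN of $q$.
\end{proof}

\subsection{Simple Cells}

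We first arrange the sites in an array that all cells will share. For a site $p$, let $\kappa(p)=\sup\{j:p\in N_j\}$, and call $\floor{\kappa(p)/g}$ its \emph{band}. (The center of the root has band $+\infty$.) The array $A$ lists the sites by band, and in left-to-right order within each band. The sites of one cluster in one band thus form a subarray of $A$.

Fix an active pair $\alpha=(u,k)$, and put $y=\rep(u)$, $r=\tau^k$, and $j=k-2-L$. Let $\UU_\alpha=\UU(y,k-2,13r)$. Each of its clusters lies within $r/605$ of its center, and hence in $B(y,14r)$. A node of $\UU_\alpha$ is \emph{marked} if its cluster contains a landmark. Let $Y_\alpha$ and $Z_\alpha$ be the unions of the marked and unmarked clusters, respectively. Define the \emph{common set} and the \emph{pool} of $\alpha$ by
\begin{align*}
   C_\alpha&:=Z_\alpha\cup(Y_\alpha\cap N_{j+g}),\\
   A_\alpha&:=\{p\in Y_\alpha:\text{the band of $p$ is $\floor{j/g}$ or $\floor{j/g}+1$}\}.
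\end{align*}
The pool is a concatenation of $2^{O(\DIM)}$ subarrays of $A$.

\begin{lemma}\label{lem:pool}
We have $|C_\alpha|\le2^{O(\DIM)}t$ for every active pair, and $\sum_\alpha|A_\alpha|\le2^{O(\DIM)}ng$.
\end{lemma}

\begin{proof}
Each unmarked cluster has at most $t$ sites. Since $j+g=k-2-h$, packing and Eq.~\eqref{eq:param} bound $|Y_\alpha\cap N_{j+g}|$ by $2^{O(\DIM)}t$.

Now fix a site $p$. If $p\in A_\alpha$, the band of $p$ leaves at most $2g$ possible values of $k$. For each of them, $y$ is a point of $N_k(P)$ within $14\tau^k$ of $p$. There are $2^{O(\DIM)}$ such points, and each determines $u$.
\end{proof}

Apply Lemma~\ref{lem:cover} to $B(y,2r)$ with resolution $r/(100\gamma)$. The resulting graph has $2^{O(\DIM)}\gamma^{\DIM}$ nodes, and its leaves have radius at most $r/200$. A leaf $b$ with center $z$ becomes a cell of the AVD if
\begin{equation}\label{eq:keep}
    d(z,\rep(v))\ge r/30\qquad\text{for every marked $v\in\UU_\alpha$}.
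\end{equation}
For each such cell, apply Lemma~\ref{lem:cover} to $b$ with resolution $\eps r/200$, and call the leaf centers the \emph{helpers} of $b$. The radius of $b$ lies between $r/(200\gamma)\ge\eps r/200$ and $r/(100\gamma)$, so there are $2^{O(\DIM)}t$ helpers. If the pool is nonempty, each helper selects its nearest site in $A_\alpha$. Let $R_b$ be the set of selected sites. The representatives of $b$ are the $2^{O(\DIM)}t$ sites of $C_\alpha\cup R_b$.

\begin{lemma}\label{lem:simple}
The set $C_\alpha\cup R_b$ contains an ANN of every $q\in b$.
\end{lemma}

\begin{proof}
Let $p$ be a nearest site of $q$. We have $d(y,q)\le5r+r/200\le6r$, and so $d(y,p)\le12r$. Thus $p\in Y_\alpha\cup Z_\alpha$. If $p\in Z_\alpha$, we are done. Otherwise, Eq.~\eqref{eq:keep} gives
\[
    d(q,p)~\ge~\frac r{30}-\frac r{200}-\frac r{605}~>~\frac r{40}.
\]
Let $c\in Y_\alpha\cap N_j$ be the center of the cluster of $\VV_j(S)$ containing $p$. Then $d(p,c)\le\tau^j/5\le\eps r/605$, so $c$ is an ANN of $q$. If $c\in N_{j+g}$, then $c\in C_\alpha$. If not, then $j\le\kappa(c)<j+g$, and so $c\in A_\alpha$. Choose a helper $x$ within $\eps r/200$ of $q$. The site $c'$ that it selected satisfies
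\[
   d(q,c')~\le~d(q,x)+d(x,c)~\le~d(q,p)+\frac{2\eps r}{200}+\frac{\eps r}{605}~\le~(1+\eps)d(q,p).\qedhere
\]
\end{proof}

\subsection{Point Location}

\begin{lemma}\label{lem:locate}
The cells cover $\MM$, and a cell containing $q$ can be found in $2^{O(\DIM)}\log(n\gamma)$ time.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:tools}(i) to find a landmark $x$ with $D:=d(q,x)\le2d(q,P)$. If $D=0$, return the cell of the leaf $x$ of $T_P$. Otherwise, let $k$ satisfy $\tau^{k-1}<D\le\tau^k$, and find the node $u\in\VV_k(P)$ whose cluster contains $x$. With $y=\rep(u)$ and $r=\tau^k$, we have
\[
    r/22~<~d(q,P)~\le~d(q,y)~\le~2r .
\]
If $(u,k)$ is passive, these inequalities give $q\in W_u$.

Suppose that $\alpha=(u,k)$ is active. The active levels of $u$ form at most two runs of consecutive integers, so array indexing finds $\alpha$ in constant time. Descend its ball cover from the root $B(y,2r)$, always moving to a child that contains $q$. After $O(\log\gamma)$ steps we reach a leaf, with center $z$. Every marked node $v$ has a landmark within $r/605$ of its center. Therefore
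\[
    d(z,\rep(v))~>~\frac r{22}-\frac r{200}-\frac r{605}~>~\frac r{30},
\]
and the leaf is a cell.
\end{proof}

\subsection{Queries and Storage}

A query locates a cell and scans its representatives. The lists of the doughnut cells are stored explicitly, in $2^{O(\DIM)}t|P|=2^{O(\DIM)}n$ words. The net-trees, the structures of Lemma~\ref{lem:tools}, and the array $A$ fit in the same bound. A pointer takes $O(\DIM)$ words, which is absorbed in our bounds.

Each active pair stores its ball cover, the nodes of $\UU_\alpha$ with their marks, and the endpoints of the subarrays forming $A_\alpha$. This takes $2^{O(\DIM)}\gamma^{\DIM}$ words. The common set is not stored, since a query can list it in $2^{O(\DIM)}t$ time by traversing $T_S$ from $\UU_\alpha$. The helpers are discarded. It remains to store the sets $R_b$, for which we use a Golomb code~\cite{Gol66}.

\begin{lemma}\label{lem:code}
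The set $R_b$ can be stored in $2^{O(\DIM)}(t+|A_\alpha|)$ bits and decoded in $2^{O(\DIM)}t$ time.
\end{lemma}

\begin{proof}
We may assume that $a:=|A_\alpha|\ge1$. Let $s=\max\{0,\ceil{\log(a/t)}\}$, so that $2^s\ge a/t$ and $s\le1+a/t$. Sort the positions in $A_\alpha$ of the sites of $R_b$, and consider the gaps between successive positions, starting from $0$. Write each gap as $2^s\mu+\nu$ with $0\le\nu<2^s$. Store $\mu$ in unary and $\nu$ in $s$ bits.

The gaps sum to at most $a$, so the values $\mu$ sum to at most $t$. The length of the code is therefore at most $t+|R_b|(s+1)\le2^{O(\DIM)}(t+a)$. Decoding takes constant time per unary bit and per value $\nu$. A position is converted to a site by scanning the $2^{O(\DIM)}$ subarray endpoints.
\end{proof}

By Lemmas~\ref{lem:locate} and~\ref{lem:code}, the query time is $2^{O(\DIM)}(\log(n\gamma)+t)$. By Lemma~\ref{lem:pool} and Eq.~\eqref{eq:active}, the total number of bits in the codes is
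\[
    2^{O(\DIM)}\gamma^{\DIM}\sum_\alpha(t+|A_\alpha|)~\le~2^{O(\DIM)}n\gamma^{\DIM}g .
\]
Rounding each code up to whole words adds at most one word per cell. The total storage is thus
\[
    2^{O(\DIM)}\left(n+\frac{n\gamma^{\DIM}g}{t}+\frac{n\gamma^{\DIM}g}{w}\right),
\]
as claimed.

\subsection{Construction Time}

The net-trees, the structures of Lemma~\ref{lem:tools}, the array $A$, and the doughnut lists take $2^{O(\DIM)}n\log n$ expected time. For an active pair $\alpha$, we find $\UU_\alpha$ and, by binary search, the subarrays of its pool in $2^{O(\DIM)}\log n$ time. Its ball cover and all its helpers take $2^{O(\DIM)}\gamma^{\DIM}t=2^{O(\DIM)}(1/\eps)^{\DIM}$ time. Each helper scans the pool once, and one more scan per cell produces the code. By Lemma~\ref{lem:pool} and Eq.~\eqref{eq:active}, the active pairs take total time
\[
   2^{O(\DIM)}\Bigl(G\log n+(1/\eps)^{\DIM}\sum_\alpha(1+|A_\alpha|)\Bigr)
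   ~\le~2^{O(\DIM)}\,n\bigl(\log n+(1/\eps)^{\DIM}\bigr)g .
\]
This completes the proof of Theorem~\ref{thm:upper}.

\section{Lower Bounds}\label{sec:lower}

Assume the hypotheses of Theorem~\ref{thm:lower}. The notation of Section~\ref{sec:avd} is no longer in force. Let $\lambda=2^{\DIM}$, and let $m=\lambda^h$ be the least power of $\lambda$ with $m\ge32(t+1)$. Then $m\le\lambda^7t\le n$. Set
\[
    k:=\floor{\log(1/\eps)},\qquad\delta:=2^{-k}\ge\eps,\qquad J:=\floor{(k-h)/2}.
\]
Since $h\le7+\log(1/\eps)-\log\gamma$, we have
\begin{equation}\label{eq:J}
    k-h~>~\log\gamma-8~\ge~10\qquad\text{and}\qquad J~\ge~\tfrac14\log\gamma .
\end{equation}

\subsection{The Hard Spaces}

The points of our spaces are the leaves of a labeled tree. Leaves have label $0$. The label of an internal node is a power of two, and is at least twice the label of each child. Let $\Delta(x,y)$ be the label of the lowest common ancestor of $x$ and $y$. This is an ultrametric. A \emph{full tree} is a complete $\lambda$-ary tree whose internal labels halve at each step down.

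A \emph{gadget} is built as follows. Begin with a full tree of height $h$ and root label $2^{h-1}$. Its $m$ leaves are the sites of the gadget. For $j=1,\dots,J$, add a \emph{junction} node with label $U_j:=2^{h-1+2j}$ and two children. One child is the root of the tree built so far. The other is the root of a new full tree $Q_j$ of height $k-2$. Both children have label $U_j/4$.

Take $\floor{n/m}$ gadgets, and $n\bmod m$ further sites as single leaves. Join them by a binary tree with labels at least $2U_J$. The leaves of the trees $Q_j$ are called \emph{hard queries}. Their number is $K=\floor{n/m}J\lambda^{k-2}$. Since $\lambda^{k-2}\ge(1/\eps)^{\DIM}/\lambda^3$, Eq.~\eqref{eq:J} gives
\begin{equation}\label{eq:K}
    Km~\ge~2^{-O(\DIM)}n(1/\eps)^{\DIM}\log\gamma
    \qquad\text{and}\qquad
    K~\ge~2^{-O(\DIM)}n\gamma^{\DIM}\log\gamma .
\end{equation}
The choice of parameters also ensures that
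\begin{equation}\label{eq:spacing}
    2\delta U_J\le1,\qquad\text{and}\qquad\Delta(x,x')\ge2\delta U_j\quad\text{for distinct leaves $x,x'$ of $Q_j$}.
\end{equation}

A \emph{block} is the set of $m$ leaves of a height-$h$ subtree of some $Q_j$. Each $Q_j$ has at least two blocks, and we call its last block the \emph{decoy}. Let $\sigma(x)=1$ if $x$ is in a decoy and $\sigma(x)=0$ otherwise. Decoys are needed only for Theorem~\ref{thm:lower}(iii).

Let $F$ be any function that maps each hard query to a site of its own gadget. There are $m^K$ such functions. For a leaf $x$ of $Q_j$ and a site $p$ of the same gadget, we have $\Delta(x,p)=U_j$. We shorten this distance to
\[
    d_F(x,p)=d_F(p,x):=
    \begin{cases}
       (1-\delta\sigma(x)-\delta)\,U_j&\text{if $p=F(x)$},\\
       (1-\delta\sigma(x))\,U_j&\text{otherwise}.
    \end{cases}
\]
For all other pairs, let $d_F=\Delta$. Note that $\frac34\Delta\le d_F\le\Delta$.

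\begin{lemma}\label{lem:space}
For every $F$, the function $d_F$ is a metric of doubling dimension exactly $\DIM$, and $F(x)$ is the only ANN of each hard query $x$. One doubling oracle is valid for all $F$.
\end{lemma}

\begin{proof}
Any three distinct points can be named so that $\Delta(a,b)\le\Delta(a,c)=\Delta(b,c)=:U$. Then $d_F(a,b)\le U\le d_F(a,c)+d_F(b,c)$. It remains to show that $|d_F(a,c)-d_F(b,c)|\le d_F(a,b)$. The left side is at most $2\delta U$, and it is zero unless $(a,c)$ or $(b,c)$ is a shortened pair. In that case $U=U_j$, and $a$ and $b$ lie below the same child of a junction. Either both are leaves of $Q_j$, or one of them is a site. Every site is at distance at least $1$ from every other point, so Eq.~\eqref{eq:spacing} gives $d_F(a,b)\ge2\delta U$ in both cases.

Next consider a ball $B(x,R)$ with $2^i\le R<2^{i+1}$. Each of its points $y$ has $\Delta(x,y)\le2^{i+1}$, with equality only if $(x,y)$ is a shortened pair. If $x$ lies below a junction of label $2^{i+1}$, let $v$ be that junction. Otherwise, let $v$ be the highest ancestor of $x$ with label at most $2^i$, possibly $x$ itself. In either case the ball lies below $v$. If $v$ is internal, it has at most $\lambda$ children, each with label at most $2^{i-1}\le R/2$. Balls of radius $R/2$ about one fixed leaf below each child therefore cover $B(x,R)$. This cover does not depend on $F$. Conversely, a unit ball about a site of a gadget contains $\lambda$ sites, and a ball of radius $1/2$ contains at most one.

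Finally, let $x$ be a leaf of $Q_j$. Every site other than $F(x)$ is farther from $x$ by at least $\delta U_j>\eps\,d_F(x,F(x))$.
\end{proof}

The value of any distance evaluation is determined by the tree and at most one \emph{test}, a question of the form ``is $F(x)=p$?''. The test \emph{succeeds} if the answer is yes. We count the output of a hard query as one more test. A correct query on $x$ thus makes at most $t+1$ tests, including a successful test on $x$. We repeatedly use the following observation.
\begin{quote}
$(*)$ If a site is uniformly distributed among $m$ possibilities, and an algorithm learns about it only through tests, then one of the first $j$ tests succeeds with probability at most $j/m$.
\end{quote}
Indeed, once the random bits are fixed, the tests form a fixed sequence until one succeeds.

Let $F_0$ be a function that maps every block bijectively onto the sites of its gadget.

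\subsection{Storage}

We bound the stored points and the stored bits separately.

\begin{lemma}\label{lem:points}
On $d_{F_0}$, a data structure that makes at most $t$ evaluations per query stores at least $K/(2m)$ points in expectation, however much other memory it has.
\end{lemma}

\begin{proof}
Condition on the outcome of preprocessing. Suppose that no point of a block is stored, and draw $x$ uniformly from that block. Then $F_0(x)$ is uniform. The distance from $x$ to a stored point is the same throughout the block, except for the outcome of a test. By $(*)$, the query is correct with probability at most $(t+1)/m\le1/32$.

A uniformly random hard query is correct with probability at least $2/3$. So the expected fraction of the $K/m$ blocks that contain a stored point is at least $2/3-1/32>1/2$.
\end{proof}

\begin{lemma}\label{lem:bits}
A data structure that works for every $F$ with at most $t$ evaluations per query has at least $2^K/3$ possible memory states. This holds even if a query knows its own position in the tree and may evaluate the distance between any two points of the space.
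\end{lemma}

\begin{proof}
Let $M$ be the number of memory states. By averaging, we can fix all random bits so that, for uniform $F$, the expected fraction of hard queries answered correctly is at least $2/3$. Then for at least $m^K/3$ functions $F$, at least $K':=\ceil{K/2}$ hard queries are answered correctly. We give each such $F$ a short description.

Run all $K$ hard queries in a fixed order, each from the memory state produced by preprocessing. They make at most $K(t+1)$ tests. Call a test on $x$ a \emph{discovery} if it is the first successful test on $x$ in the whole run. There are at least $K'$ discoveries. The description consists of the memory state, the positions of the first $K'$ discoveries in the sequence of tests, and the values of $F$ at the other $K-K'$ hard queries.

To recover $F$, replay the run up to the $K'$th discovery. A test on $x$ succeeds if its position is listed, or if it repeats an earlier successful test. Otherwise it fails. The replay yields $K'$ values of $F$, and the description supplies the rest. Since there are at most $(eK(t+1)/K')^{K'}$ choices of positions,
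\[
    m^K/3~\le~M\,\bigl(2e(t+1)\bigr)^{K'}m^{K-K'}.
\]
As $m\ge32(t+1)$, it follows that $M\ge4^{K'}/3\ge2^K/3$.
\end{proof}

The space has $n+K\le2^{O(\DIM\cdot\log(n/\eps))}$ points, so a word has $2^{O(\DIM\cdot w)}$ possible contents. Lemma~\ref{lem:bits} therefore forces $\Omega(K/(\DIM\cdot w))$ words. Lemma~\ref{lem:points} forces $K/(2\lambda^7t)$ words, and the sites occupy $n$ words. With Eq.~\eqref{eq:K}, this proves Theorem~\ref{thm:lower}(i).

\subsection{Preprocessing Time}

Draw $F$ uniformly at random. For a hard query $x$, let $T_x$ be the number of tests on $x$ made during preprocessing. Run the preprocessing followed by the query $x$. The oracle and the other values of $F$ are independent of $F(x)$, so $(*)$ applies to this combined run.

If the answer is correct and $T_x\le m/4$, then one of the first $m/4+t+1$ tests on $x$ succeeds. This has probability at most $1/4+1/32$. Therefore
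\[
    \Pr[T_x>m/4]~\ge~\frac23-\frac9{32}~>~\frac13 .
\]
Summing over $x$, preprocessing makes at least $Km/12$ evaluations in expectation, and hence does so for some fixed $F$. With Eq.~\eqref{eq:K}, this proves Theorem~\ref{thm:lower}(ii).

\subsection{Number of Cells}

Consider an $\eps$-AVD for $d_{F_0}$ with at most $t$ representatives per cell. Membership in a cell depends only on the distance to its center. Let $X$ be a block of some $Q_j$ other than the decoy, and let $W$ be a cell containing a point $x\in X$. We claim that the center $c$ of $W$ lies in $X$.

Suppose not. If $c\ne F_0(x)$, then all but at most one point of $X$ are at the same distance from $c$ as $x$ is. If $c=F_0(x)$, then $d_{F_0}(x,c)=(1-\delta)U_j$, and all but one point of the decoy of $Q_j$ are at this distance from $c$. Either way, $W$ contains $m-1>t$ points of one block. Their unique ANNs are distinct, a contradiction.

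The cells centered in $X$ thus cover $X$. Together they must list all $m$ sites of the gadget, so there are at least $m/t$ of them. At least $K/(2m)$ blocks are not decoys. Hence there are at least $K/(2t)$ cells, with at least $K/2$ representatives in total. With Eq.~\eqref{eq:K}, this proves Theorem~\ref{thm:lower}(iii).

\subsection{Query Time}

We now prove Theorem~\ref{thm:query}. Let $t$ be the maximum number of evaluations per query. Clearly $t\ge1$.

Consider a query $x$ drawn uniformly from the leaves of a complete binary subtree, viewed as a string of bits. Its distance to a leaf $y$ of the subtree is determined by their longest common prefix. We answer such an evaluation by revealing further bits of $x$, in order, only while the revealed prefix agrees with $y$. Each new bit ends this process with probability at least $1/2$. So $t$ evaluations reveal at most $2t$ bits in expectation.

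First, for $n\ge4$, let $\MM=S$ consist of the leaves of a full binary tree of height $D=\floor{\log n}$, with the remaining sites attached above it. The only ANN of $x$ is $x$. If two bits remain hidden, the answer is correct with probability at most $1/4$. Markov's inequality gives $2/3\le2t/(D-1)+1/4$, so $t=\Omega(\log n)$.

Second, suppose that $t\le2^{-18}\min\{n,\log(1/\eps)\}$. The hypotheses of Theorem~\ref{thm:lower} then hold with $\DIM=1$ and $\gamma=1/(\eps t)$. In $d_{F_0}$, draw $x$ uniformly from the first half of one tree $Q_j$, which contains no decoy. The block of $x$ is determined by its first $D=k-h-3$ bits, and $F_0(x)$ is uniform and independent of these bits. By Eq.~\eqref{eq:J},
\[
    D~>~\log(1/\eps)-\log t-11~\ge~8t .
\]
All $D$ bits are therefore revealed with probability at most $1/4$. Until that happens, the algorithm learns about $F_0(x)$ only through tests. By $(*)$, it is correct with probability at most $1/4+1/32<2/3$, a contradiction.

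Hence $t=\Omega(\log n+\min\{n,\log(1/\eps)\})$, which implies the theorem.

\section{Concluding Remarks and Open Problems}\label{sec:conc}

We have determined the storage, preprocessing time, and number of cells needed for ANN searching in the weakly explicit model, up to factors of $2^{O(\DIM)}$. We have not tried to optimize those factors. The two storage terms have separate causes. A structure needs about $(n/t)\gamma^{\DIM}\log\gamma$ auxiliary points to locate the query, and about $n\gamma^{\DIM}\log\gamma$ bits to remember which sites to try.

Our lower bounds are worst-case over doubling spaces, and the hard spaces are discrete. Much better tradeoffs exist in Euclidean space~\cite{AMM09}. Does a weaker assumption, such as the space being geodesic, already reduce the exponent of $1/\eps$? It would also be interesting to maintain the optimal tradeoff under insertions and deletions. By Theorem~\ref{thm:lower}(ii), within its range an insertion must cost $2^{-O(\DIM)}(1/\eps)^{\DIM}\log\gamma$ amortized time.

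\end{document}
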